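\documentclass[12pt,DIV=11,titlepage=false]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\sss{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\THH{{\rm THH}}
\def\HH{{\rm HH}}
\def\Fr{{\rm Fr}}
\def\Lef{{\rm Lef}}
\def\Spec{{\rm Spec\,}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\ord{{\rm ord}}
\def\im{{\rm Im\,}}
\def\coker{{\rm coker}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.}}

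\begin{document}

\title{Frobenius over the sphere and $L$-functions of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{a Lefschetz formula in topological Hochschild homology}
\maketitle

\begin{abstract}
\noindent{\bf Abstract}~~We show that every commutative $\sss$-algebra, in the sense of Segal's $\Gamma$-rings, carries a Frobenius correspondence $\Fr_n$ for each integer $n\geq 1$. We study its derived fixed points, given by topological Hochschild homology with coefficients in $\Fr_n$, on arithmetic schemes of any dimension. For $n>1$ we compute these groups for all commutative rings, and their orders give the Hasse--Weil zeta function of every scheme of finite type over $\Z$. For $n=1$ and a regular proper flat scheme, their growth gives the degree and the conductor of the expected functional equation. The outcome is a Lefschetz formula which equates, up to $O(\log N)$, the Euler characteristic in degrees $<2N$ with a sum over the zeros and poles of height at most $2\pi N$. It holds for all Artin $L$-functions and for regular models of elliptic curves over $\Q$, and in general as soon as the zeta function has its conjectured analytic properties.
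\end{abstract}

\tableofcontents

\section{Introduction}

The zeta function of a variety over a finite field is governed by the intersections of the diagonal with the graphs of the powers of Frobenius. A scheme of dimension $d$, flat over $\Z$, has in general no Frobenius endomorphism, and its square over $\Z$ has dimension $2d-1$ instead of $2d$. In \cite{CC}, A.~Connes and C.~Consani proposed to take as the missing base the sphere spectrum $\sss$, in the elementary form provided by Segal's $\Gamma$-sets. They showed that $H\Z\wedge H\Z$ differs from $H\Z$, and they set as the aim of the theory a global interpretation of the $L$-functions of arithmetic varieties by cyclic theory over $\sss$. This article gives such an interpretation at the level of Hochschild homology, in the form of a Lefschetz formula.

We attach to every scheme $X$ and every $n\geq 1$ a correspondence $\Fr_n$ on $X\times_\sss X$, which extends the map $a\mapsto a^n$ of multiplicative mono\"{\i}ds. Its derived intersection with the diagonal is a spectrum $\THH(X;\Fr_n)$, equal to $\THH(X)$ for $n=1$. The formula reads, for fixed $n$ and $N\to\infty$,
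\begin{equation}\label{main}
\sum_{i<2N}(-1)^i\log\#\THH_i(X;\Fr_n)_{\rm tors}
=-\sum_{0<\im\rho\leq 2\pi N}\ord_\rho(\zeta_X)\,n^{\rho-1}+O(\log N),
\end{equation}
where $\rho$ runs over the zeros and poles of the Hasse--Weil zeta function $\zeta_X$. Thus {\em the degree $i$ in homotopy corresponds to the height $\pi i$ in the critical strip}. For $X=\Spec\Z$ and $n=1$, B\"okstedt's groups $\THH_{2j-1}(\Z)=\Z/j$ contribute $\log N!$, which is the Riemann--von Mangoldt count of the zeros up to height $2\pi N$. Our main results compute the left hand side of \eqref{main}, unconditionally and in every dimension.\smallskip

$(i)$~Let $A$ be any commutative ring and $n>1$. Then $\THH(A;\Fr_n)=0$ unless $n$ is a power of a prime $p$. In that case its homotopy groups are $A/(p,\,a^n-a)$ in the degrees $0,2n,4n,\ldots$ and vanish in all other degrees (Theorem~\ref{fixed}). For every scheme $X$ of finite type over $\Z$, possibly singular or non-proper, this gives
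\begin{equation}\label{zeta}
-\frac{\zeta_X'(s)}{\zeta_X(s)}=\sum_{n>1}\log\#\THH_0(X;\Fr_n)\;n^{-s}\qquad({\rm Re}\,s\gg0).
\end{equation}
The period $2n$ accounts for the factor $n^{-1}$ in \eqref{main}.

$(ii)$~Let $X$ be regular, proper and flat over $\Z$. Then the order of $\THH_i(X)$ is, for large $i$, bounded by a polynomial in $i$, and for $n=1$ the left hand side of \eqref{main} equals
$$-\chi(X(\C))\log N!-N\log Q+O(\log N),$$
where $Q$ is Bloch's conductor (Proposition~\ref{size} and Theorem~\ref{diagonal}).

$(iii)$~For such an $X$ the diagonal may be replaced by any coherent correspondence, at the bad primes as well as at the good ones, and $\Fr_n$ by any $\lambda$-operation. The Adams operation $\psi^n$ corresponds to $n^\rho$ (Propositions~\ref{lambda} and \ref{frobterm}, Theorem~\ref{diagonal}).\smallskip

In Theorems~\ref{lefschetz} and \ref{artin} we deduce \eqref{main}, for all $n$, for rings of integers and for regular models of elliptic curves over $\Q$, together with its analogue for every Artin $L$-function. For a general $X$ the continuation and functional equation of $\zeta_X$ remain a hypothesis. The formula is asymptotic: we do not construct a cohomology group having the $n^\rho$ as eigenvalues, as sought by C.~Deninger \cite{Den}, and we obtain no information on the real parts of the zeros.

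Earlier relations between cyclic theory and zeta functions concern one place at a time, or special values. Connes and Consani expressed the archimedean factors by cyclic homology \cite{CC2}, and L.~Hesselholt expressed the zeta function of a smooth proper variety over a finite field by periodic topological cyclic homology \cite{H}. The recent article \cite{CC3} relates absolute geometry to Fontaine's theory at a given prime. The closest work to $(ii)$ is that of B.~Morin \cite{Mo} and of M.~Flach and Morin \cite{FM}, who recover Bloch's conductor and special values of $\Gamma$-factors from the graded pieces of the motivic filtration. The new points in $(ii)$ are the control of the homotopy groups themselves and the extension to correspondences. For rings of integers, $(ii)$ follows from the computation of A.~Lindenstrauss and I.~Madsen \cite{LM}. In the language of Mac Lane homology, $(i)$ is due to V.~Franjou, J.~Lannes and L.~Schwartz for finite fields \cite{FLS}, and to Franjou and T.~Pirashvili for $\Z$ \cite{FP}. We use the case of $\F_p$ as an input. The analytic side of \eqref{main} is classical and goes back to E.~Landau \cite{La}.

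\section{Frobenius correspondences of $\sss$-algebras}

On a mono\"{\i}d the $n$-th power is an endomorphism, while on a ring it fails to be additive. The category of $\sss$-algebras contains both kinds of objects, and in it the $n$-th power survives as a correspondence.

\subsection{$\Gamma$-sets and spectra}\label{conv}

We use the conventions of \cite{CC}, \S\S 2--3. A $\Gamma$-set is a pointed functor from finite pointed sets to pointed sets. An $\sss$-algebra is a $\Gamma$-set $\cA$ with a natural, associative and unital product $\cA(Y)\wedge\cA(Z)\to\cA(Y\wedge Z)$. All rings, mono\"{\i}ds and $\sss$-algebras in this paper are commutative. A ring $A$ defines the $\sss$-algebra $HA(Y)=A[Y]$, the free $A$-module on $Y\setminus\{*\}$. A mono\"{\i}d $M$ with zero defines the $\sss$-algebra $\sss M(Y)=M\wedge Y$.

A $\Gamma$-set $E$ determines a connective spectrum, with homotopy groups $\varinjlim_k\pi_{i+k}E(S^k)$, which we denote by the same letter. This construction takes $\sss$-algebras to $E_\infty$-rings and modules to modules (\cf~\cite{DGM}, Chapter~2, and \cite{NS}, Appendix~A). We write $A$ for the spectrum of $HA$. Tensor products of spectra and of complexes are derived. For functors with values in abelian groups, a short exact sequence gives a cofibre sequence of spectra, and
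\begin{equation}\label{pi0}
\pi_0E=\coker\big(E(\gamma)-E(\alpha)-E(\beta):E(2_+)\to E(1_+)\big),
\end{equation}
where $\alpha,\beta$ are the two projections and $\gamma$ is the fold map.

For a module $E$ over $A\otimes_\sss A$ one sets $\THH(A;E):=A\otimes_{A\otimes_\sss A}E$. We shall use B\"okstedt's theorems \cite{Bo} (\cf~also \cite{KN}). For a finite field $\kappa$ one has $\THH_*(\kappa)=\kappa[u]$, where $u$ has degree $2$ and comes from the prime field. For the integers,
\begin{equation}\label{bok}
\THH_0(\Z)=\Z,\qquad \THH_{2j-1}(\Z)=\Z/j,\qquad \THH_{2j}(\Z)=0\qquad(j\geq1).
\end{equation}

\subsection{The $\sss$-algebra $\Phi_n\cA$}

\begin{defn} Let $\cA$ be an $\sss$-algebra and $n\geq 1$. We let $\Phi_n\cA$ be the $\Gamma$-set of fixed points
$$\Phi_n\cA(Y):=\cA(Y^{\wedge n})^{\Sigma_n}.$$
The {\em Frobenius correspondence} $\Fr_n$ is the pair of maps $\ell,r:\cA\to\Phi_n\cA$, where $\ell$ is induced by the diagonal $Y\to Y^{\wedge n}$ and $r(a)\in\cA(Y^{\wedge n})$ is the product of $n$ copies of $a\in\cA(Y)$.
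\end{defn}

For a free module $V$ we write $D^nV:=(V^{\otimes n})^{\Sigma_n}$ for its $n$-th divided power.

\begin{prop}\label{basic}
$(i)$~$\Phi_n\cA$ is an $\sss$-algebra, and $\ell,r$ are morphisms of $\sss$-algebras, natural in $\cA$. One has $\Phi_n\cA(1_+)=\cA(1_+)$, and on this mono\"{\i}d $\ell(a)=a$, $r(a)=a^n$.

$(ii)$~For $\cA=\sss M$, the map $\ell$ is an isomorphism and $\ell^{-1}r$ is induced by $a\mapsto a^n$.

$(iii)$~For a ring $A$ one has $\Phi_nHA(Y)=A\otimes D^n(\Z[Y])$.

$(iv)$~Let $n>1$. Then $\pi_0\Phi_nH\Z$ is $\F_p$ if $n$ is a power of a prime $p$, and is $0$ otherwise.
\end{prop}
\proof $(i)$~The product $\cA(Y^{\wedge n})\wedge\cA(Z^{\wedge n})\to\cA((Y\wedge Z)^{\wedge n})$ is $\Sigma_n$-equivariant, hence restricts to the fixed points. The map $\ell$ is multiplicative by naturality of the product, and it provides the unit. The commutativity of $\cA$ shows that $r(a)$ is invariant and that $r$ is multiplicative. The maps $\ell$ and $r$ agree on the image of the unit of $\cA$. The last statement follows from $(1_+)^{\wedge n}=1_+$.

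$(ii)$~The fixed points of $\Sigma_n$ in $M\wedge Y^{\wedge n}$ form the diagonal copy of $M\wedge Y$.

$(iii)$~Both sides are the module of symmetric functions $(Y\setminus\{*\})^n\to A$.

$(iv)$~The group $D^n(\Z^2)$ has as a basis the orbit sums of the tensors $x^{\otimes i}\otimes y^{\otimes(n-i)}$. The map in \eqref{pi0} sends them to $\binom ni$ for $0<i<n$, and to $0$ for $i=0,n$. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of $p$, and $1$ otherwise.\endproof

\begin{rem} $(i)$~The morphism $r$ is a strict, connective relative of the Tate-valued Frobenius of T.~Nikolaus and P.~Scholze (\cite{NS}, \S IV.1) and of its generalizations by A.~Yuan \cite{Y}. The bimodules obtained from symmetric powers in place of divided powers appear in the work of S.~Schwede on formal groups \cite{Sch2}.

$(ii)$~The construction applies to the structure sheaf of $\overline{\Spec\Z}$ defined in \cite{CC}, \S 6. In the ring $\pi_0$ of its stalk $\Vert H\Q\Vert_1$ at infinity, the element $1/m$ of level one is inverse to $m$. Hence $\pi_0\Phi_n\Vert H\Q\Vert_1$ is a $\Q$-algebra, in which $r(1/2)=\ell(1/2)^n$ gives $2^n=2$. It vanishes for $n>1$, so the point at infinity contributes no fixed point.
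\end{rem}

\subsection{From polynomial functors to correspondences}

By a {\em polynomial functor of degree $n\geq1$} we mean a homogeneous strict polynomial functor $F$ from finitely generated free abelian groups to themselves (\cf~\cite{FS}). It is given by linear maps $D^n\Hom(V,V')\otimes F(V)\to F(V')$ compatible with composition. Examples are $D^n$, the symmetric powers $S^n$, the exterior powers and their composites. The map $W\to\Hom(V,W\otimes V)$ yields an associative pairing $D^nW\otimes F(V)\to F(W\otimes V)$. Therefore
$$F_A(Y):=A\otimes F(\Z[Y])$$
is a module over $\Phi_nHA$, and through $(\ell,r)$ a module over $A\otimes_\sss A$. We write
$$\THH(A;F):=\THH(A;F_A),\qquad \THH(A;\Fr_n):=\THH(A;D^n).$$

\begin{lem}\label{basechange}
The natural map $A\otimes_\Z F_\Z\to F_A$ of $A\otimes_\sss\Z$-modules, where $\Z$ acts on $F_\Z$ through $\ell$, is an equivalence.
\end{lem}
\proof For $y\in Y$ let $\delta_y:Z\to Y\wedge Z$ be the map $z\mapsto y\wedge z$. The action through $\ell$ is $(a,\xi)\mapsto\sum_y a(y)\otimes F(\delta_y)\xi$. This formula defines, for any abelian group $B$, a natural map from $B\otimes_\Z F_\Z$ to the spectrum of $Y\mapsto B\otimes F(\Z[Y])$. It is an equivalence for $B=\Z$. Both sides commute with direct sums and take short exact sequences to cofibre sequences, since the values of $F$ are free. Hence it is an equivalence for every $B$.\endproof

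\section{Fixed points and topological Hochschild homology}

We compute $\THH(A;F)$ in two steps, by restricting first to the classical square $X\times_\Z X$ and then to the diagonal. The first step produces the graph of the ordinary Frobenius of a closed fibre, repeated periodically. The second expresses the transversality of this graph to the diagonal.

\subsection{Restriction to the classical square}

Let $T_F(A):=\Z\otimes_{\Z\otimes_\sss\Z}F_A$. This is a module over $A\otimes_\Z A$, and
$$\THH(A;F)=A\otimes_{A\otimes_\Z A}T_F(A).$$
We set $T_F:=T_F(\Z)=\THH(\Z;F)$.

\begin{lem}\label{restrict} Let $F$ have degree $n$.

$(i)$~If $A$ is flat over $\Z$, then $\pi_iT_F(A)=A\otimes\pi_iT_F$, and $a\otimes b$ acts on this group by multiplication by $ab^n$.

$(ii)$~Let $n>1$. If $n$ is not a prime power, then $T_F(A)=0$ for all $A$. If $n$ is a power of $p$, then $\pi_*T_F$ is killed by $p$.
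\end{lem}
\proof $(i)$~Lemma~\ref{basechange} gives $T_F(A)=A\otimes_\Z T_F$ as a module over the first factor $A$. The action of $A\otimes_\Z A$ on $T_F(A)$ factors through the ring spectrum $T_{D^n}(A)$. By Proposition~\ref{basic}~$(i)$, the elements $1\otimes b$ and $b^n\otimes 1$ have the same image in its $\pi_0$.

$(ii)$~The groups $\pi_iT_F(A)$ are modules over $\pi_0\Phi_nH\Z$, so that Proposition~\ref{basic}~$(iv)$ applies.\endproof

\subsection{The fixed point theorem}

When $n>1$ is a power of $p$, we let $A_n$ be the quotient of $A$ by the ideal generated by $p$ and the elements $a^n-a$, $a\in A$.

\begin{thm}\label{fixed} Let $A$ be any commutative ring and $F$ a polynomial functor of degree $n>1$. If $n$ is not a prime power, then $\THH(A;F)=0$. If $n$ is a power of $p$, the following holds.

$(i)$~There is a natural isomorphism $\THH_i(A;F)\simeq A_n\otimes_{\F_p}\pi_iT_F$.

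$(ii)$~One has $\THH_i(A;\Fr_n)\simeq A_n$ for $i=0,2n,4n,\ldots$, and $\THH_i(A;\Fr_n)=0$ otherwise.
\end{thm}
\proof The first statement follows from Lemma~\ref{restrict}~$(ii)$.

$(i)$~Assume first that $A=\Z[x_j]_{j\in J}$ is a polynomial ring. As an $A\otimes A$-module it is resolved by the Koszul complex of the elements $1\otimes x_j-x_j\otimes1$. By Lemma~\ref{restrict}, $\Tor_*^{A\otimes A}(A,\pi_iT_F(A))$ is the tensor product of $\pi_iT_F$ with the Koszul homology of the elements $x_j^n-x_j$ of $A/p$. These form a regular sequence with quotient $A_n$. The spectral sequence
$$\Tor_s^{A\otimes A}(A,\pi_iT_F(A))\Longrightarrow\THH_{s+i}(A;F)$$
is thus concentrated in $s=0$, and its edge map is the required natural isomorphism.

For a general $A$, choose a simplicial resolution $P_\bullet\to A$ by polynomial rings. By Lemma~\ref{basechange} the realization of $F_{P_\bullet}$ is $F_A$. Relative tensor products commute with realizations, so there is a spectral sequence
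$$\pi_s(B)\otimes_{\F_p}\pi_iT_F\Longrightarrow\THH_{s+i}(A;F),\qquad B:=(P_\bullet)_n.$$
One has $\pi_0B=A_n$, since $A\mapsto A_n$ is a left adjoint. In the simplicial ring $B$ the identity $b=b\cdot b^{n-1}$ holds. Hence any pointed map $S^s\to|B|$ factors through the diagonal $S^s\to S^s\wedge S^s$, which is null-homotopic for $s>0$. Thus $\pi_sB=0$ for $s>0$, and $(i)$ follows.

$(ii)$~Taking $A=\F_p$ in $(i)$ gives
\begin{equation}\label{reduce}
\pi_iT_F=\THH_i(\F_p;F).
\end{equation}
Consider the abelian category of all functors $G$, with $G(0)=0$, from finite dimensional $\F_p$-vector spaces to $\F_p$-vector spaces, and let $I$ be the inclusion functor. Each $G$ defines a bimodule $Y\mapsto G(\F_p[Y])$, and the comparison with Mac Lane homology \cite{PW,Sch1} states that
$$\THH_i(\F_p;G)^*\simeq\Ext^i(G,I).$$
Indeed, both sides are cohomological functors of $G$ which agree for $i=0$. Both vanish for $i>0$ on the projective generators $\widetilde{\F}_p[\Hom(V,-)]$, whose spectra $\F_p\otimes_\sss V^*$ are free bimodules. By duality, $\Ext^i(D^n,I)=\Ext^i(I,S^n)$. By \cite{FLS}, for $n$ a power of $p$ this group is $\F_p$ when $2n$ divides $i$, and is $0$ otherwise.\endproof

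\subsection{The Hasse--Weil zeta function}

For a scheme $X$ of finite type over $\Z$ we define $\THH(X;F)$ as the Zariski hypercohomology of the presheaf $\Spec A\mapsto\THH(A;F)$. The zeta function is the product $\zeta_X(s)=\prod_x(1-\#\kappa(x)^{-s})^{-1}$ over the closed points of $X$. We write $-\zeta_X'/\zeta_X=\sum\Lambda_X(n)n^{-s}$.

\begin{cor}\label{hasseweil} Let $X$ be of finite type over $\Z$ and $n>1$. For $i=0,2n,4n,\ldots$ one has
$$\THH_i(X;\Fr_n)\simeq\bigoplus_x\kappa(x),$$
where $x$ runs over the closed points such that $n$ is a power of $\#\kappa(x)$. The other groups vanish. In particular $\log\#\THH_0(X;\Fr_n)=\Lambda_X(n)$, which is \eqref{zeta}.
\end{cor}
\proof We may assume that $n$ is a prime power. The formation of $A_n$ commutes with localization, and so defines a closed subscheme $X_n\subset X$. A finitely generated $\F_p$-algebra which satisfies $a^n=a$ is a finite product of subfields of $\F_n$. Hence $X_n$ is the finite reduced scheme formed by the points $x$ of the statement. By Theorem~\ref{fixed} the homotopy sheaves of $\THH(-;F)$ are $\cO_{X_n}\otimes\pi_iT_F$. They have no higher cohomology, so that
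\begin{equation}\label{global}
\THH_i(X;F)=\cO(X_n)\otimes_{\F_p}\pi_iT_F.
\end{equation}
Finally, the Euler product gives $\Lambda_X(n)=\sum_{x\in X_n}\log\#\kappa(x)$.\endproof

\subsection{Lefschetz numbers and $\lambda$-operations}

\begin{defn} Let $E$ be a bounded below spectrum whose homotopy groups are finitely generated over a subring of $\Q$. Its {\em Lefschetz numbers} are
$$\Lef_N(E):=\sum_{i<2N}(-1)^i\log\#(\pi_iE)_{\rm tors}.$$
We say that $E$ is {\em moderate} if $\pi_iE$ is finite for large $i$ and $\log\#\pi_iE=O(\log i)$.
\end{defn}

If two terms of a cofibre sequence of such spectra are moderate, then so is the third, and $\Lef_N$ is additive up to $O(\log N)$. This is seen by cutting the long exact sequence at degree $2N$. We write $\Lef_N(X;F)$ for $\Lef_N(\THH(X;F))$. Implied constants may depend on all the data except $N$ and the degree $i$.

The character of a polynomial functor $F$ of degree $n$ is a symmetric function. Expand it in the basis $h_\lambda=h_{\lambda_1}h_{\lambda_2}\cdots$ of complete symmetric functions, and let $\tau(F)\in\Z$ be the coefficient of $h_n$. Thus $\tau(D^n)=1$. The Adams operation $\psi^n$ is the virtual functor whose character is the power sum $p_n$, and $\tau(\psi^n)=n$ by Newton's identities.

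\begin{prop}\label{lambda}
$(i)$~Let $F$ have degree $n=p^k>1$. Then the dimensions of the $\pi_iT_F$ are bounded and
$$\sum_{i<2N}(-1)^i\dim\pi_iT_F=\tau(F)\,\frac Nn+O(1).$$

$(ii)$~For $X$ of finite type and $F$ of degree $n>1$, one has $\Lef_N(X;F)=\tau(F)\frac Nn\Lambda_X(n)+O(1)$.

$(iii)$~One has $\tau(F\circ G)=\tau(F)\tau(G)$. In particular, for $mn>1$ the functors $D^m\circ D^n$ and $D^{mn}$ have the same Lefschetz numbers up to $O(1)$.
\end{prop}
\proof $(i)$~By \eqref{reduce} it is enough to prove the statement for $\THH_*(\F_p;G)$, where $G$ is any strict polynomial functor of degree $n$ over $\F_p$ with finite dimensional values. Let $D^\lambda=D^{\lambda_1}\otimes D^{\lambda_2}\otimes\cdots$, whose character is $h_\lambda$. If $\lambda$ has at least two parts, then $D^\lambda(\F_p[S^m])$ is $(2m-1)$-connected, and the associated spectrum vanishes. Together with Theorem~\ref{fixed}~$(ii)$, this proves the statement for all $D^\lambda$.

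The Schur algebra has finite global dimension \cite{AB}, so $G$ has a finite resolution by direct summands of finite sums of $D^\lambda$'s. Hence the dimensions of the $\THH_i(\F_p;G)$ are bounded. It follows that their truncated alternating sum is, up to $O(1)$, additive in short exact sequences. One concludes since the character identifies the Grothendieck group with the group of symmetric functions of degree $n$, of which the $h_\lambda$ form a basis.

$(ii)$~This follows from $(i)$ and \eqref{global}.

$(iii)$~Modulo products of symmetric functions of positive degrees, the character of $F$ is $\tau(F)p_n/n$. The plethysms $f\mapsto f[g]$, for $g$ of positive degree, and $g\mapsto p_m[g]$ are ring homomorphisms, so they preserve such products. Finally $p_m[p_n]=p_{mn}$.\endproof

\begin{rem} The idea that the $\lambda$-operations are the Frobenius over the absolute point is due to J.~Borger \cite{Bor}; see also \cite{CC2}. It is essential here to realize them over $\sss$. For $A=\Z$ the ordinary graph of Frobenius is the bimodule $\F_p$, and by \eqref{bok} the Lefschetz numbers of $\THH(\Z;\F_p)=\THH(\Z)/p$ are bounded.
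\end{rem}

\section{Intersection numbers on regular schemes}

In this section $X$ is regular, proper and flat over $\Z$. We write $X\times X$ for its square over $\Z$, $\Delta$ for the diagonal and $X_p$ for the fibre at $p$. We fix a bounded complex $C$ of coherent sheaves on $X\times X$. The scheme $X\times X$ is in general singular, and $C$ need not be perfect. We determine the intersection of $C$ with $\Fr_n$ in the square over $\sss$.

\subsection{The graph of Frobenius}

For $n=p^k>1$, let $G_n\subset X\times X$ be the graph of the $n$-th power Frobenius of $X_p$, and set $G_1:=\Delta$. Let $F$ have degree $n$. For an affine open set $U=\Spec A$ of $X$, we view $T_F(A)$ as a complex on $U\times U$. By Lemma~\ref{restrict} its homotopy sheaves are the restrictions of $\cO_{G_n}\otimes\pi_iT_F$. These complexes are therefore compatible with restriction to smaller affine open sets. The sets $U\times U$ cover the closed subscheme $G_n$, so they glue and extend by zero to a complex $\cT_F$ on $X\times X$ with
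\begin{equation}\label{sheaves}
\pi_i\cT_F=\cO_{G_n}\otimes\pi_iT_F.
\end{equation}
If $n>1$ is not a prime power we let $\cT_F=0$. We define
$$\THH(C;F):=R\Gamma(X\times X,\,C\otimes\cT_F),$$
and denote its Lefschetz numbers by $\Lef_N(C;F)$. Locally this spectrum is $C\otimes_{A\otimes_\sss A}F_A$, and for $C=\cO_\Delta$ it is $\THH(X;F)$. It is bounded below, with finitely generated homotopy groups.

\begin{lem}\label{lci} Let $n=p^k>1$, let $z$ be a closed point of $G_n$ above $x\in X$, and let $t_1,\ldots,t_d$ be a regular system of parameters at $x$. Then the elements $1\otimes t_i-t_i^n\otimes1$ form a regular sequence which generates the ideal of $G_n$ at $z$. In particular $\cO_{G_n}$ is a perfect complex on $X\times X$, even when $X_p$ is singular.
\end{lem}
\proof Let $A$ be the completed local ring of $X$ at $x$, and $\kappa$ its residue field. Let $B$ be the quotient of the completed local ring of $X\times X$ at $z$ by the given elements. It surjects onto the completed local ring $A/p$ of $G_n$. The quotient of $B$ by the $t_i\otimes1$ is a local ring of $\kappa\otimes\kappa$, hence is $\kappa$. The first projection thus gives a surjection $A\to B$.

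We show that $p=0$ in $B$. Write $A$ as a quotient of $S=W(\kappa)[[t_1,\ldots,t_d]]$. The kernel contains an element $p-f$ with $f\in(t_1,\ldots,t_d)$. Let $\phi$ be the endomorphism of $S$ which lifts $a\mapsto a^n$ on $W(\kappa)$ and sends $t_i$ to $t_i^n$. The two projections give maps $\iota_1,\iota_2:S\to B$. One has $\iota_2=\iota_1\phi$, because both sides agree on the $t_i$ and on the residue field. Hence $\iota_1$ kills $p-f$ and $p-\phi(f)$. Now $\phi(f)=f^n+pg$ with $g\in(t_1,\ldots,t_d)$, so that $p(1-p^{n-1}-\iota_1(g))=0$ in $B$. The second factor is a unit, whence $p=0$.

It follows that $B=A/p$, which has dimension $d-1$. The scheme $X\times X$ is flat over the regular scheme $X$, with Cohen--Macaulay fibres. Its local ring at $z$ is thus Cohen--Macaulay, of dimension $2d-1$, and the $d$ given elements form a regular sequence.\endproof

By Lemma~\ref{lci} the intersection number
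$$(C\cdot G_n):=\sum_a(-1)^a\dim_{\F_p}H^a(X\times X,\,C\otimes\cO_{G_n})$$
is well defined at all primes.

\begin{prop}\label{frobterm} If $F$ has degree $n=p^k>1$, then
$$\Lef_N(C;F)=\tau(F)\,\frac Nn\,(C\cdot G_n)\log p+O(1).$$
\end{prop}
\proof By \eqref{sheaves}, the Postnikov filtration of $\cT_F$ gives a spectral sequence
$$H^{-s}(X\times X,\,C\otimes\cO_{G_n})\otimes_{\F_p}\pi_iT_F\Longrightarrow\THH_{s+i}(C;F).$$
It has finitely many columns by Lemma~\ref{lci}, and entries of bounded dimension by Proposition~\ref{lambda}~$(i)$. The differentials which cross the total degree $2N$ have therefore bounded total rank, and Proposition~\ref{lambda}~$(i)$ gives the result.\endproof

\subsection{The degree and the conductor of a correspondence}

We turn to the case $n=1$. We write $\cT$, $\THH(C)$ for $\cT_{D^1}$, $\THH(C;D^1)$, and we let $\HH(C):=R\Gamma(X\times X,\,C\otimes\cO_\Delta)$. The complex $\cT$ is an algebra over $\THH(\Z)$, with sections $A\otimes_\Z\THH(\Z)$ over $U\times U$. Hence $\cT\otimes_{\THH(\Z)}\Z=\cO_\Delta$ and
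\begin{equation}\label{thhhh}
\HH(C)=\THH(C)\otimes_{\THH(\Z)}\Z.
\end{equation}
Let $b_a$ be the rank of $\pi_a\HH(C)$. Since $X_\Q$ is smooth, almost all $b_a$ vanish. The {\em degree} of $C$ is $\delta(C):=\sum_a(-1)^ab_a$. By the Hochschild--Kostant--Rosenberg theorem and the Hodge decomposition, $\delta(\cO_\Delta)=\chi(X(\C))$.

Let $\cH_i:=\pi_i(C\otimes\cO_\Delta)$. We use the following result of K.~Kato and T.~Saito (\cite{KS}, \S\S 3.1, 3.2 and 5.1). There exist a closed subscheme $Z\subset X$, supported on the locus where $X$ is not smooth over $\Z$, and an invertible sheaf $\cL$ on $Z$, such that for large $i$ the sheaf $\cH_i$ is an $\cO_Z$-module and $\cH_{i+2}\simeq\cH_i\otimes\cL$. Moreover, $\cL$ becomes trivial on the normalization of any integral closed subscheme of $Z$.

For a coherent sheaf $\cM$ on $Z$, we set $\deg\cM:=\sum_a(-1)^a\log\#H^a(Z,\cM)$.

\begin{lem}\label{hh} The positive rational number $Q(C)$ defined by
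$$\log Q(C):=\deg\cH_{2j+1}-\deg\cH_{2j}$$
does not depend on $j\gg0$. The orders of the groups $\pi_i\HH(C)$, $i\gg0$, are bounded, and
$$\Lef_N(\HH(C))=-N\log Q(C)+O(1).$$
\end{lem}
\proof Consider the coherent sheaves $\cM$ on $Z$ such that the groups $H^a(Z,\cM\otimes\cL^j)$ have bounded order and $\deg(\cM\otimes\cL^j)$ is independent of $j$. If two terms of a short exact sequence have this property, so has the third. It holds for the direct image of the structure sheaf of the normalization of an integral closed subscheme. By d\'evissage it holds for all $\cM$. The lemma now follows from the spectral sequence $H^a(X,\cH_i)\Rightarrow\pi_{i-a}\HH(C)$, which has finitely many columns.\endproof

We call $Q(C)$ the {\em conductor} of $C$. The exponent of $p$ in $Q(C)^{-1}$ is the localized intersection number of $C$ with the diagonal at $p$, in the sense of \cite{KS}. For $C=\cO_\Delta$ it is Bloch's self-intersection number (\cite{KS}, Corollary~3.4.5), so that $Q(\cO_\Delta)$ is Bloch's conductor \cite{Bl}.

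\subsection{The size of the groups $\THH_i(C)$}

We need the relative theory over the polynomial algebra $\sss[z]$, introduced in \cite{BMS}, \S 11, and applied to discrete valuation rings in \cite{KN}. The next lemma is taken from these sources, and we recall its proof. For a $\Z$-module spectrum $E$ we write $E/p$ for $E\otimes_\Z\F_p$.

\begin{lem}\label{sen} For each prime $p$ there is a $\THH(\Z)$-algebra $R$, with $\pi_*R=\Z_{(p)}[u]$, $|u|=2$, and $R/p=\THH(\F_p)$, which fits into cofibre sequences of $\THH(\Z)$-modules
\begin{equation}\label{two}
\THH(\Z)_{(p)}\to R\stackrel{\theta}{\to}\Sigma^2R,\qquad\qquad\Sigma^2R\stackrel{u}{\to}R\to\Z_{(p)}.
\end{equation}
For $j\geq1$ one has $\theta(u^j)=c_ju^{j-1}$ with $v_p(c_j)=v_p(j)$.
\end{lem}
\proof Let $R:=\THH(\Z_{(p)})\otimes_{\THH(\sss[z])}\sss[z]$, where $z\mapsto p$. Base change along $z\mapsto0$ gives $R/p=\THH(\F_p)$. One also has $R=\THH(\Z_{(p)})\otimes_{\HH(\Z[z])}\Z[z]$. The Postnikov sequence $\Sigma\Z[z]\to\HH(\Z[z])\to\Z[z]$ then gives the first cofibre sequence, which shows inductively that each $\pi_iR$ is finitely generated over $\Z_{(p)}$. Since $\pi_*(R/p)=\F_p[u]$, it follows that $\pi_*R=\Z_{(p)}[u]$. This gives the second sequence. The valuation of $c_j$ is read from \eqref{bok}.\endproof

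Since $p$ divides $c_p$, the class $u^p\in\pi_*(R/p)$ lifts to a class $\mu\in\pi_{2p}(\THH(\Z)/p)$. The regularity of $X$ enters through the following lemma, which is a version for bimodules of a known finiteness property of $\THH$ of regular rings (\cf~\cite{Ma}).

\begin{lem}\label{perfect} The cone $\cK$ of the multiplication by $\mu$ on $\cT/p$ is a perfect complex on $X\times X$.
\end{lem}
\proof By \eqref{two}, the cone of $\mu$ on $\THH(\Z)/p$ is the fibre of a map $R/(p,u^p)\to\Sigma^2R/(p,u^p)$, so it is bounded. Hence $\cK$ is a bounded complex with coherent homotopy sheaves, supported on the diagonal of $X_p$. It suffices to prove that its derived fibre is bounded at each closed point of this support.

Let $A\to\kappa$ be such a point, where $\Spec A\subset X$ is open. The derived fibre of $\cT$ is the ring spectrum
$$\kappa\otimes_{A\otimes_\sss A}A=\kappa\otimes_{\kappa\otimes_\sss\kappa}(\kappa\otimes_A\kappa).$$
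Since $A$ is regular, the Postnikov filtration of $\kappa\otimes_A\kappa$ is finite, and its graded pieces are finite sums of shifts of $\kappa$. The fibre has thus a finite filtration by $\THH(\Z)$-modules, whose graded pieces are finite sums of shifts of $\THH(\kappa)$. Now $\THH(\kappa)$ is an $R$-algebra with homotopy $\kappa[u]$. The cone of $\mu$ on $\THH(\kappa)/p$ is therefore $(\THH(\kappa)/u^p)/p$, which is bounded.\endproof

\begin{prop}\label{size}
$(i)$~There is an integer $m\geq1$ such that $X$ is smooth over $\Z[1/m]$ and
$$\THH(C)[1/m]\simeq\bigoplus_a\Sigma^a\,\THH(\Z)[1/m]^{\oplus b_a}.$$

$(ii)$~For each prime $p$ there is a constant $c$ such that, for large $i$, the group $\THH_i(C)_{(p)}$ has length at most $c\,\big(1+\sum_{|2j-i|\leq c}v_p(j)\big)$.

$(iii)$~The spectrum $\THH(C)$ is moderate.
\end{prop}
\proof $(i)$~If $X$ is smooth over $\Z[1/m]$, then $\HH(C)[1/m]$ is bounded, and after replacing $m$ by a multiple its homotopy groups are free. By \eqref{bok}, the fibre of $\THH(\Z)[1/m]\to\Z[1/m]$ is as highly connected as we wish when $m$ is divisible enough. By \eqref{thhhh} we may thus assume that $\THH(C)[1/m]\to\HH(C)[1/m]$ is surjective on homotopy groups. Lifting a basis gives a map from the right hand side of $(i)$ to the left hand side. It becomes an equivalence after applying $-\otimes_{\THH(\Z)}\Z$. Since both sides are bounded below, it is an equivalence.

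$(ii)$~We bound separately the number of generators and the exponent. By Lemma~\ref{perfect}, the cone $R\Gamma(X\times X,\,C\otimes\cK)$ of $\mu$ on $\THH(C)/p$ is bounded. Hence the groups $\pi_i(\THH(C)/p)$ are eventually periodic, of period $2p$. They contain $\THH_i(C)/p$, so the number of generators of $\THH_i(C)_{(p)}$ is bounded.

Let $U=\Spec A\subset X$ be open. Represent $C$ on $U\times U$ by a bounded below chain complex of finite free modules, and let $P$ be its subcomplex in degrees $\leq s$. For large $s$ there is a triangle $P\to C\to\Sigma^{s+1}V$, where $V$ is a module. The complex $C\otimes\Q$ is perfect, because $U_\Q\times U_\Q$ is regular. Thus for large $s$ the second map vanishes rationally, and is killed by an integer $e\geq1$. The multiplication by $e$ on $C$ then factors through $P$.

By \eqref{bok} and \eqref{sheaves}, for large $i$ the group $\pi_i(P\otimes\cT)$ is killed by the product of the integers $j$ such that $P$ is non-zero in degree $i-2j+1$. So $\pi_i(C\otimes\cT)$ is killed on $U\times U$ by $e$ times this product. We apply this to the members of a finite affine cover of $X$ and to their intersections. The \v Cech spectral sequence gives integers $c,e$ such that $\THH_i(C)$ is killed, for large $i$, by $\big(e\prod_{|2j-i|\leq c}j\big)^c$. This proves $(ii)$.

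$(iii)$~Combine $(i)$ and \eqref{bok} with $(ii)$ for the finitely many primes dividing $m$.\endproof

\subsection{Intersection with the diagonal}

\begin{thm}\label{diagonal} Let $X$ be regular, proper and flat over $\Z$, and let $C$ be a bounded complex of coherent sheaves on $X\times X$. Then
$$\Lef_N(\THH(C))=-\delta(C)\log N!-N\log Q(C)+O(\log N).$$
\end{thm}
\proof Let $m$ be as in Proposition~\ref{size}~$(i)$. By that statement and \eqref{bok}, the primes not dividing $m$ contribute
\begin{equation}\label{good}
-\delta(C)\sum_{p\nmid m}v_p(N!)\log p+O(\log N).
\end{equation}
Let $p$ divide $m$, and set $T=\THH(C)_{(p)}$, $H=\HH(C)_{(p)}$ and $M=T\otimes_{\THH(\Z)}R$. By \eqref{thhhh} and \eqref{two} there are cofibre sequences
$$T\to M\stackrel{\theta}{\to}\Sigma^2M,\qquad\qquad\Sigma^2M\stackrel{u}{\to}M\to H.$$
The groups $\pi_iM$ are finitely generated over $\Z_{(p)}$, but $M$ need not be moderate. We therefore compare the two sequences through the cone $W$ of $u\theta:M\to M$. The octahedral axiom gives a cofibre sequence $\Sigma T\to W\to H$. By Proposition~\ref{size} and Lemma~\ref{hh}, the spectrum $W$ is moderate and
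\begin{equation}\label{octa}
\Lef_N(W)=\Lef_N(H)-\Lef_N(T)+O(\log N).
\end{equation}
Let $\varphi_i$ be the endomorphism of $\pi_iM$ induced by $u\theta$. There are exact sequences
$$0\to\coker\,\varphi_i\to\pi_iW\to\ker\varphi_{i-1}\to0.$$
Thus $\ker\varphi_i$ and $\coker\,\varphi_i$ are finite for $i\geq i_0$, and $\log\#\ker\varphi_{2N-1}=O(\log N)$. It follows that
$$\Lef_N(W)=\sum_{i_0\leq i<2N}(-1)^i\log\frac{\#\coker\,\varphi_i}{\#\ker\varphi_i}+O(\log N).$$
For an endomorphism of a finitely generated $\Z_{(p)}$-module, the quotient in this sum equals $p^v$, where $v$ is the valuation of the rational determinant. Since $\THH(\Z)\otimes\Q=\Q$, one has $\pi_*M\otimes\Q=\pi_*H\otimes\Q[u]$, and $u\theta$ acts on $\pi_aH\otimes\Q u^j$ by the scalar $c_j$ of Lemma~\ref{sen}. The valuation of $\det\varphi_i$ is thus $\sum_{a+2j=i}b_av_p(j)$. Summing over $i$ gives
$$\Lef_N(W)=\delta(C)\,v_p(N!)\log p+O(\log N).$$
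By \eqref{octa}, the prime $p$ contributes $\Lef_N(H)-\delta(C)v_p(N!)\log p+O(\log N)$. We add these contributions to \eqref{good}. Since $\HH(C)[1/m]$ is bounded, the terms $\Lef_N(H)$ add up to $\Lef_N(\HH(C))+O(1)$, and Lemma~\ref{hh} concludes the proof.\endproof

\begin{rem} Proposition~\ref{size} also separates the two parities, since by its part $(ii)$ each prime dividing $m$ contributes $O(N)$. The sum of $\log\#\THH_i(X)_{\rm tors}$ over the odd $i<2N$ is $b^{\rm ev}\log N!+O(N)$, where $b^{\rm ev}$ is the sum of the even Betti numbers of $X(\C)$. The sum over the even $i<2N$ is $b^{\rm odd}\log N!+O(N)$. These are the expected leading terms for the numbers of zeros of the numerator and of the denominator of $\zeta_X$.
\end{rem}

\section{The Lefschetz formula}

We compare the preceding computations with sums over zeros. In \S\ref{sums} we recall the formulas of Riemann--von Mangoldt and of Landau in the generality that we need. We then treat zeta functions in \S\ref{zetas} and Artin $L$-functions in \S\ref{artins}.

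\subsection{Sums over zeros}\label{sums}

We say that a function $f$ is {\em standard} if it is a finite product of integer powers of functions of the following two types.\smallskip

$(a)$~$L(s-c)$, where $c$ is real and $L$ is an $L$-function in the sense of \cite{IK}, \S 5.1, whose $\Gamma$-factor has real parameters. Thus $L$ has an Euler product, a continuation of order one and a functional equation, with a degree $d$ and a conductor $q$.

$(b)$~$1-\alpha p^{-s}$, with $\alpha\in\C^\times$. We assign to it the degree $0$ and the conductor $p$.\smallskip

\noindent The degree $d_f$ is extended additively and the conductor $q_f$ multiplicatively. We write $-f'/f=\sum\Lambda_f(n)n^{-s}$ and
$$S_N(f,n):=\sum_{0<\im\rho\leq2\pi N}\ord_\rho(f)\,n^{\rho-1}.$$

\begin{lem}\label{landau} Let $f$ be standard and $n>1$. Then
$$S_N(f,1)=d_f\log N!+N\log q_f+O(\log N),\qquad S_N(f,n)=-\frac Nn\Lambda_f(n)+O(\log N).$$
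\end{lem}
\proof Both formulas are compatible with products and with real shifts. For type $(b)$, the zeros form an arithmetic progression of step $2\pi i/\log p$. The terms $n^{\rho-1}$ are all equal to $\alpha^k/n$ if $n=p^k$, $k\geq0$, and otherwise they have bounded partial sums. Since $\Lambda_f(p^k)=-\alpha^k\log p$ for $k\geq 1$, the formulas hold.

For $f=L$ of type $(a)$ and $n\geq1$, integrate $\frac1{2\pi i}n^{s-1}L'(s)/L(s)$ around the rectangle $-\frac12\leq{\rm Re}\,s\leq2$, $t_0\leq\im s\leq t_1$. Here $t_0>0$ is fixed, $t_1=2\pi N+O(1)$, and neither is the ordinate of a zero. By \cite{IK}, Proposition~5.7, there are $O(\log N)$ zeros with $|\im\rho-t_1|\leq1$, and on the upper side $L'/L$ is the sum of the corresponding terms $(s-\rho)^{-1}$, up to $O(\log N)$. Each of them contributes $O(1)$, so the horizontal sides give $O(\log N)$.

On the right side, termwise integration of the Dirichlet series gives $-N\Lambda_f(n)/n+O(1)$, with $\Lambda_f(1)=0$. On the left side $s=-\frac12+it$, the functional equation and Stirling's formula give
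$$\frac{L'}{L}(s)=-\log\Big(q\Big(\frac t{2\pi}\Big)^d\Big)-\frac{\bar L'}{\bar L}(1-s)+O(1/t),$$
where $\bar L$ is the dual $L$-function. The second term contributes $O(1)$, by termwise integration, and the third $O(\log N)$. For $n>1$ the first term contributes $O(\log N)$, by integration by parts. For $n=1$ it contributes $N\log(q(N/e)^d)+O(\log N)$, which is $d\log N!+N\log q+O(\log N)$.\endproof

\subsection{Zeta functions}\label{zetas}

For $X$ regular, proper and flat over $\Z$, the conjectures of Hasse--Weil, Serre and Bloch predict that $\zeta_X$ is standard, of degree $\chi(X(\C))$ and conductor $Q(\cO_\Delta)$. For a polynomial functor $F$ of degree $n$ we consider the formula
\begin{equation}\label{lef}
\Lef_N(X;F)=-\tau(F)\sum_{0<\im\rho\leq2\pi N}\ord_\rho(\zeta_X)\,n^{\rho-1}+O(\log N).
\end{equation}
For $F=D^n$ this is \eqref{main}. For the Adams operation $\psi^n$ the right hand side becomes the sum of the $n^\rho$ over the poles, minus the same sum over the zeros.

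\begin{thm}\label{lefschetz}
$(i)$~Let $X$ be of finite type over $\Z$, with $\zeta_X$ standard. Then \eqref{lef} holds for all $F$ of degree $n>1$.

$(ii)$~Assume moreover that $X$ is regular, proper and flat over $\Z$. Then \eqref{lef} holds for all $F$ of degree $n\geq1$ if and only if $\zeta_X$ has the predicted degree and conductor.

$(iii)$~Formula \eqref{lef} holds for all $F$ when $X$ is a regular proper flat model of an elliptic curve over $\Q$.
\end{thm}
\proof $(i)$~Compare Proposition~\ref{lambda}~$(ii)$ with Lemma~\ref{landau}.

$(ii)$~A functor of degree $1$ is a sum of $\tau(F)$ copies of $D^1$. It remains to compare Theorem~\ref{diagonal}, for $C=\cO_\Delta$, with Lemma~\ref{landau}.

$(iii)$~Let $E$ be the elliptic curve, $\prod p^{f_p}$ its conductor and $m_p$ the number of geometric irreducible components of $X_p$. The $H^1$ of the geometric fibre at $p$ is the space of inertia invariants of $H^1(E_{\bar\Q})$, and its $H^2$ has dimension $m_p$. Hence
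$$\zeta_X(s)=\frac{\zeta(s)\,\zeta(s-1)}{L(E,s)}\ \prod_p\prod_{j=1}^{m_p-1}(1-\alpha_{p,j}\,p^{-s})^{-1},\qquad\alpha_{p,j}\neq0.$$
By the modularity theorem \cite{BCDT} this function is standard, of degree $0=\chi(E(\C))$ and conductor $\prod p^{-(f_p+m_p-1)}$. Bloch's conductor formula for arithmetic surfaces \cite{Bl} states that the self-intersection number of the diagonal at $p$ is $\chi(X_{\bar\F_p})-\chi(E_{\bar\Q})+{\rm Sw}_pH^1(E_{\bar\Q})$. This equals $f_p+m_p-1$, so $(ii)$ applies.\endproof

\begin{rem} For the minimal regular model, Ogg's formula identifies $\prod p^{f_p+m_p-1}$ with the absolute value of the minimal discriminant $\Delta_E$. Thus $\Lef_N(\THH(X))=N\log|\Delta_E|+O(\log N)$.
\end{rem}

\subsection{Artin $L$-functions}\label{artins}

By induction of characters, every Artin $L$-function of a number field is an Artin $L$-function over $\Q$. Let then $K/\Q$ be a finite Galois extension with group $\cG$, and $X=\Spec\cO_K$. For $g\in\cG$ let $C_g$ be the graph of $g$, \ie the module $\cO_K$ on which $a\otimes b$ acts by $a\,g(b)$.

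\begin{thm}\label{artin} For every character $\chi$ of $\cG$ and every polynomial functor $F$ of degree $n\geq1$,
$$\frac1{\#\cG}\sum_{g\in\cG}\chi(g)\,\Lef_N(C_g;F)=-\tau(F)\sum_{0<\im\rho\leq2\pi N}\ord_\rho L(s,\chi)\;n^{\rho-1}+O(\log N).$$
Moreover, \eqref{lef} holds for all $F$ when $X$ is the spectrum of the ring of integers of any number field.
\end{thm}
\proof By Brauer's theorem $L(s,\chi)$ is standard. Its degree is $\chi(1)$ and its conductor is the Artin conductor $\mathfrak f(\chi)$. In view of Proposition~\ref{frobterm}, Theorem~\ref{diagonal} and Lemma~\ref{landau}, we have to compute the averages against $\chi$ of $(C_g\cdot G_n)$, $\delta(C_g)$ and $\log Q(C_g)$.

Let $n=p^k>1$. The graph of $g$ meets $G_n$ at the primes $\mathfrak P$ above $p$ such that $g(b)\equiv b^n$ modulo $\mathfrak P$ for all $b$. If $t$ is a uniformizer at such a prime, the equation of $G_n$ in Lemma~\ref{lci} restricts to $g(t)-t^n$, which is again a uniformizer. So $(C_g\cdot G_n)$ is the number of homomorphisms $x:\cO_K\to\bar\F_p$ with $x\circ g=x^n$. There are $\#\cG/\#I$ homomorphisms $\cO_K\to\bar\F_p$, where $I$ is an inertia group at $p$. For each of them the solutions $g$ form a conjugate of the coset $\sigma^kI$, with $\sigma$ a Frobenius element. Therefore
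$$\frac{\log p}{\#\cG}\sum_g\chi(g)\,(C_g\cdot G_n)=\frac{\log p}{\#I}\sum_{g\in\sigma^kI}\chi(g),$$
which is the coefficient of $n^{-s}$ in $-L'(s,\chi)/L(s,\chi)$.

One has $\delta(C_1)=\#\cG$ and $\delta(C_g)=0$ for $g\neq1$, so the average of the degrees is $\chi(1)$.

For the conductors, let $J_g\subset\cO_K$ be the ideal generated by the $g(b)-b$, and let $\mathfrak d$ be the different. At a prime not fixed by $g$, the sheaves $\cH_i$ of $C_g$ vanish, and so does $\cO_K/J_g$. At a fixed prime, write the completion of $\cO_K$ as $\Z_p[x]/(f)$. The diagonal has the periodic resolution whose maps are alternately $x-y$ and $(f(x)-f(y))/(x-y)$. Substituting $y=g(x)$ gives, for $j\geq1$,
$$(\cH_{2j},\cH_{2j+1})=(\cO_K/J_g,\,0)\ \text{ if }g\neq1,\qquad(\cH_{2j},\cH_{2j+1})=(0,\,\cO_K/\mathfrak d)\ \text{ if }g=1.$$
Since $\mathfrak d=\prod_{g\neq1}J_g$, we obtain
$$\frac1{\#\cG}\sum_g\chi(g)\log Q(C_g)=\frac1{\#\cG}\sum_{g\neq1}\big(\chi(1)-\chi(g)\big)\log\#(\cO_K/J_g),$$
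and this is $\log\mathfrak f(\chi)$ by the definition of the Artin conductor (\cite{Se}, Chapter~VI).

The computation for $g=1$ applies to any number field, and shows that $Q(\cO_\Delta)$ is the absolute value of the discriminant. The last statement thus follows from Theorem~\ref{lefschetz}~$(ii)$ and the functional equation of the Dedekind zeta function.\endproof

\begin{thebibliography}{99}

\bibitem{AB} K.~Akin, D.~Buchsbaum, {\em Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv. Math. 72 (1988).

\bibitem{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, {\em Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem{Bl} S.~Bloch, {\em Cycles on arithmetic schemes and Euler characteristics of curves}, Proc. Sympos. Pure Math. 46, Part 2 (1987).

\bibitem{Bo} M.~B\"okstedt, {\em The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Bielefeld (1985).

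\bibitem{Bor} J.~Borger, {\em $\Lambda$-rings and the field with one element}, arXiv:0906.3146.

\bibitem{BCDT} C.~Breuil, B.~Conrad, F.~Diamond, R.~Taylor, {\em On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. 14 (2001).

\bibitem{CC} A.~Connes, C.~Consani, {\em Absolute algebra and Segal's $\Gamma$-rings}, J. Number Theory 162 (2016).

\bibitem{CC2} A.~Connes, C.~Consani, {\em Cyclic homology, Serre's local factors and $\lambda$-operations}, J. K-Theory 14 (2014).

\bibitem{CC3} A.~Connes, C.~Consani, {\em Cyclic and pericyclic coefficients: from local $\F_1$-points to Fontaine theory and topological cyclic homology}, arXiv:2612.29718.

\bibitem{Den} C.~Deninger, {\em Some analogies between number theory and dynamical systems on foliated spaces}, Proc. ICM Berlin, Vol.~I (1998).

\bibitem{DGM} B.~Dundas, T.~Goodwillie, R.~McCarthy, {\em The local structure of algebraic K-theory}, Springer (2013).

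\bibitem{FM} M.~Flach, B.~Morin, {\em Compatibility of special value conjectures with the functional equation of zeta functions}, Doc. Math. 26 (2021).

\bibitem{FLS} V.~Franjou, J.~Lannes, L.~Schwartz, {\em Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. 115 (1994).

\bibitem{FP} V.~Franjou, T.~Pirashvili, {\em On the Mac Lane cohomology for the ring of integers}, Topology 37 (1998).

\bibitem{FS} E.~Friedlander, A.~Suslin, {\em Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem{H} L.~Hesselholt, {\em Topological Hochschild homology and the Hasse--Weil zeta function}, Contemp. Math. 708 (2018).

\bibitem{IK} H.~Iwaniec, E.~Kowalski, {\em Analytic number theory}, AMS Colloquium Publications 53 (2004).

\bibitem{KS} K.~Kato, T.~Saito, {\em On the conductor formula of Bloch}, Publ. Math. IH\'ES 100 (2004).

\bibitem{KN} A.~Krause, T.~Nikolaus, {\em B\"okstedt periodicity and quotients of DVRs}, Compos. Math. 158 (2022).

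\bibitem{La} E.~Landau, {\em \"Uber die Nullstellen der Zetafunktion}, Math. Ann. 71 (1912).

\bibitem{LM} A.~Lindenstrauss, I.~Madsen, {\em Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Ma} A.~Mathew, {\em Some recent advances in topological Hochschild homology}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{Mo} B.~Morin, {\em Topological Hochschild homology and Zeta-values}, arXiv:2011.11549.

\bibitem{NS} T.~Nikolaus, P.~Scholze, {\em On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{PW} T.~Pirashvili, F.~Waldhausen, {\em Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992).

\bibitem{Sch1} S.~Schwede, {\em Stable homotopy of algebraic theories}, Topology 40 (2001).

\bibitem{Sch2} S.~Schwede, {\em Formal groups and stable homotopy of commutative rings}, Geom. Topol. 8 (2004).

\bibitem{Se} J.-P.~Serre, {\em Corps locaux}, Hermann (1968).

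\bibitem{Y} A.~Yuan, {\em Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. 36 (2023).

\end{thebibliography}

\end{document}
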